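\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}

\title{A short proof of symmetry and linear stability\\
for the parallel surface fractional torsion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fractional torsion function $u$ of a bounded open set $\Omega=G+B_R$. Ciraolo, Dipierro, Poggesi, Pollastro and Valdinoci proved that $\Omega$ is a ball if $u$ is constant on $\partial G$, and bounded the distance of $\Omega$ from a ball by the Lipschitz seminorm of $u$ on $\partial G$ raised to the power $1/(s+2)$. We give one short proof of both results. It needs no regularity of $G$ or $\Omega$, and it yields the optimal exponent $1$. The point is that Riesz's mean value formula forces every critical hyperplane of the moving planes method to pass close to the barycenter of $u$.
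\end{abstract}

\section{Introduction}

This paper concerns an overdetermined problem for the fractional Laplacian
\[
(-\Delta)^s u(x):=c_{n,s}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy ,
\]
where $n\ge1$, $s\in(0,1)$, and $c_{n,s}>0$ is the constant for which the operator has symbol $|\xi|^{2s}$.

Write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $B_r:=B_r(0)$. Given a nonempty bounded open set $G\subset\R^n$, possibly disconnected, and $R>0$, we set
\[
\Omega:=G+B_R=\bigcup_{g\in G}B_R(g),\qquad D:=\mathrm{diam}(\Omega),
\]
and we couple the torsion problem
\begin{equation}\label{torsion}
\begin{cases}
(-\Delta)^s u=1 & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega
\end{cases}
\end{equation}
with the parallel surface condition
\begin{equation}\label{over}
u\ \text{ is constant on }\partial G.
\end{equation}
By a solution of \eqref{torsion} we mean a function $u\in C^2(\Omega)\cap C(\R^n)$ satisfying it pointwise. By interior regularity, this includes every continuous weak solution.

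For the classical Laplacian, symmetry under \eqref{over} was proved in \cite{MS10,Sha12,CMS15} and linear stability in \cite{CMS16}. The fractional problem was treated by Ciraolo, Dipierro, Poggesi, Pollastro and Valdinoci \cite{CDPPV}. For $\partial G$ of class $C^1$, the following statement is their Theorem~1.1.

\begin{theorem}\label{thm1}
Let $G\subset\R^n$ be a nonempty bounded open set and let $\Omega=G+B_R$. Problem \eqref{torsion} has a solution satisfying \eqref{over} if and only if $G$ is a ball, in which case so is $\Omega$.
\end{theorem}

For the quantitative version, the failure of \eqref{over} and the distance of $\Omega$ from a ball are measured by
\[
[u]_{\partial G}:=\sup_{\substack{x,y\in\partial G\\ x\ne y}}\frac{|u(x)-u(y)|}{|x-y|},
\qquad
\rho(\Omega):=\inf\big\{r_2-r_1 : B_{r_1}(p)\subset\Omega\subset B_{r_2}(p),\ p\in\Omega\big\}.
\]
The main result of \cite{CDPPV}, Theorem~1.2 there, states that if $\partial G$ is of class $C^1$ and $\partial\Omega$ is of class $C^2$, then
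\begin{equation}\label{holder}
\rho(\Omega)\le C\,[u]_{\partial G}^{\frac1{s+2}}
\end{equation}
with an explicit $C$ depending only on $n$, $s$, $R$ and $D$. We prove it in the following stronger form.

\begin{theorem}\label{thm2}
Let $G\subset\R^n$ be a nonempty bounded open set, let $\Omega=G+B_R$, and let $u$ be a solution of \eqref{torsion}. Then
\begin{equation}\label{linear}
\rho(\Omega)\le C_*\,[u]_{\partial G},\qquad C_*:=C_{n,s}\,\frac{D^{n+2s+2}}{R^{n+4s}},
\end{equation}
where $C_{n,s}$ is given in \eqref{constant} and depends only on $n$ and $s$. In particular, \eqref{holder} holds with $C=(C_*D^{s+1})^{1/(s+2)}$.
\end{theorem}

Dipierro, Poggesi, Thompson and Valdinoci extended the symmetry result to semilinear equations in \cite{DPTV22}, and did the same for \eqref{holder} in \cite{DPTV23}. In the latter paper they also raised the exponent to $\alpha/(1+\alpha(s+1))$ for sets of class $C^\alpha$, $\alpha>1$. They showed with the torsion functions of ellipsoids that it cannot exceed $1$, and suggested that $1$ is the true value. Theorem~\ref{thm2} confirms this for the torsion problem; we have not found the linear estimate in the literature. We do not treat semilinear equations. Also, $C_{n,s}$ blows up as $s\to1$, so \eqref{linear} does not reprove the local result of \cite{CMS16}.

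The proof of \eqref{holder} in \cite{CDPPV} first bounds the measure of the difference between $\Omega$ and its reflection in a critical hyperplane. This takes a boundary Harnack inequality, a quantitative Hopf lemma, the growth of $u$ near $\partial\Omega$, a volume bound for boundary layers, and a discussion of the ways in which the moving plane can stop. A slicing argument then shows that all critical hyperplanes pass near one point. The proof in \cite{DPTV23} follows the same plan with different barriers.

None of these steps is needed here. We put the origin at the barycenter of $u$. The mean value formula shows that, for an explicit $\kappa>0$, the function $u+\kappa|x|^2$ agrees on $\overline G$ with the convolution of $u$ and a radially nonincreasing kernel. Such a convolution inherits the reflection inequality that the weak maximum principle gives for $u$. Comparing its values at the two ends of a chord of $G$ bounds the height of every critical hyperplane by $[u]_{\partial G}/(2\kappa)$, and both theorems follow. The argument quotes only two classical formulas, for the torsion function and the Poisson kernel of a ball.

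Several ingredients come from earlier work. The method of moving planes is due to Alexandrov and Serrin \cite{Ser71}, and we apply it to $G$ as in \cite{MS10,CDPPV}. Its description through midpoints of chords, and its relation to the center of mass, appear for convex bodies in \cite{BMS11}; see \cite{OH12} for parallel bodies. Averaging Poisson kernels over the radius is a standard device, and mean value formulas were applied to antisymmetric functions in \cite{DTV22}. Reflection inequalities for convolutions with monotone kernels are used in other overdetermined problems, for instance in \cite{Rei09,GSW,Akb26}. The last step, from hyperplanes to balls, is a variant of the one in \cite{CFMN18,CDPPV}.

The closest precedent for our key estimate is \cite[Proposition~3.6]{DPTV23}. It bounds an antisymmetric supersolution $v$ from below by the integral of $\mathrm{dist}(\cdot,\partial H)\,v$ over a subset of the half space $H$. The observation behind the present paper is that, when $v$ is the difference between the reflection of $u$ and $u$, this integral over all of $H$ equals $\int u$ times the distance from $\partial H$ to the barycenter of $u$.

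\medskip

Section~\ref{sec:mean} contains the mean value identity and Section~\ref{sec:planes} the reflection inequalities. They are combined in Section~\ref{sec:one}, and the two theorems are proved in Section~\ref{sec:proofs}. The last two sections are complements: Section~\ref{sec:diam} shows that the power of $D$ in \eqref{linear} is optimal, and Section~\ref{sec:gen} allows different constants on different components of $G$.

\section{A mean value identity}\label{sec:mean}

We recall the two classical formulas. The solution of \eqref{torsion} in the ball $B_r$ is
\begin{equation}\label{ball}
\psi_r(x)=\gamma_{n,s}(r^2-|x|^2)_+^s,\qquad
\gamma_{n,s}:=\frac{4^{-s}\,\Gamma(n/2)}{\Gamma(n/2+s)\,\Gamma(1+s)}
\end{equation}
(see \cite{Get61,Dyd12}). If $h\in C^2(B_r)\cap C(\R^n)$ is bounded and $(-\Delta)^sh=0$ in $B_r$, then Riesz's formula (see \cite[Theorem~2.10]{Buc16}) states that, for $x\in B_r$,
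\begin{equation}\label{poisson}
h(x)=a_{n,s}\int_{|y|>r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^s\frac{h(y)}{|x-y|^n}\,dy,
\qquad a_{n,s}:=\frac{\Gamma(n/2)\sin(\pi s)}{\pi^{n/2+1}}.
\end{equation}

Let $u$ be a solution of \eqref{torsion}. Then $u\ge0$, because a negative minimum would be attained at a point of $\Omega$ where $(-\Delta)^su\le0$. If $B_r(x)\subset\Omega$, formula \eqref{poisson} for $h=u(x+\cdot)-\psi_r$, evaluated at the center, gives
\begin{equation}\label{mean}
u(x)=\gamma_{n,s}r^{2s}+a_{n,s}\int_{|y|>r}\frac{r^{2s}\,u(x+y)}{(|y|^2-r^2)^s\,|y|^n}\,dy .
\end{equation}
In particular $u\ge\gamma_{n,s}(R/2)^{2s}$ in $B_{R/2}(g)$ for any $g\in G$, so that
\begin{equation}\label{mass}
M:=\int_{\R^n}u(y)\,dy\ \ge\ \gamma_{n,s}|B_1|\,(R/2)^{n+2s}.
\end{equation}
After a translation, we assume from now on that
\begin{equation}\label{bary}
\int_{\R^n}y\,u(y)\,dy=0,
\end{equation}
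and we set
\begin{equation}\label{kappa}
\kappa:=\frac{n(n+2)\,a_{n,s}}{2(n+2s+2)}\,\frac{R^{2s}M}{D^{n+2s+2}} .
\end{equation}

\begin{lemma}\label{lem:mean}
There is a nonincreasing Lipschitz function $F:[0,\infty)\to\R$ such that
\begin{equation}\label{w}
w(x):=\int_{\R^n}F(|x-y|)\,u(y)\,dy,\qquad x\in\R^n,
\end{equation}
satisfies $w(x)=u(x)+\kappa|x|^2$ for every $x\in\overline G$.
\end{lemma}

\begin{proof}
Let $x\in\overline G$. Then $B_R(x)\subset\Omega$, so \eqref{mean} holds for $0<r<R$. We integrate it against the probability density $b\,r^{n-1}(R^2-r^2)$ on $(0,R)$, where $b:=n(n+2)/(2R^{n+2})$. Tonelli's theorem and the substitution $r=t|y|$ give
\begin{equation}\label{average}
u(x)=c_1+\int_{\R^n}\Psi(|x-y|)\,u(y)\,dy,
\qquad
\Psi(\tau):=a_{n,s}\,b\int_0^1\frac{t^{n+2s-1}}{(1-t^2)^s}\,(R^2-t^2\tau^2)_+\,dt,
\end{equation}
with $c_1$ independent of $x$. For each $t\in(0,1)$ the function $\tau\mapsto(R^2-t^2\tau^2)_+$ is nonincreasing and $2R$-Lipschitz on $[0,\infty)$. Since $s<1$, it follows that $\Psi$ is Lipschitz. Moreover, if $0\le\sigma\le\tau\le D$, keeping only the values $t<R/D$ we get
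\[
\Psi(\sigma)-\Psi(\tau)\ \ge\ a_{n,s}\,b\,(\tau^2-\sigma^2)\int_0^{R/D}t^{n+2s+1}\,dt
=\frac{\kappa}{M}\,(\tau^2-\sigma^2).
\]
Thus $F_0(\tau):=\Psi(\tau)+\kappa\tau^2/M$ is nonincreasing and Lipschitz on $[0,D]$. We set $F_0(\tau):=F_0(D)$ for $\tau>D$.

By \eqref{bary}, the quantity $\int|x-y|^2u(y)\,dy-M|x|^2$ does not depend on $x$. Also, $|x-y|\le D$ whenever $x\in\overline G$ and $u(y)\neq0$. Hence \eqref{average} yields a constant $c_2$ such that
\[
\int_{\R^n}F_0(|x-y|)\,u(y)\,dy=u(x)+\kappa|x|^2+c_2\qquad\text{for every }x\in\overline G,
\]
and we take $F:=F_0-c_2/M$.
\end{proof}

\section{Moving planes and reflection inequalities}\label{sec:planes}

Given $e\in\mathbb S^{n-1}$ and $\lambda\in\R$, we write
\[
H:=\{x\in\R^n: x\cdot e>\lambda\},\qquad x':=x-2(x\cdot e-\lambda)\,e
\]
for the corresponding half space and for the reflection in $\partial H$. Note that
\begin{equation}\label{closer}
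|x-y|\le|x-y'|=|x'-y|\qquad\text{for all }x,y\in\overline H.
\end{equation}

A \emph{chord} of $G$ in the direction $e$ is an open segment $(q,p)\subset G$ such that $p,q\in\partial G$ and $p-q$ is a positive multiple of $e$. Since $G$ is open and bounded, each of its points lies on such a chord. We define the \emph{critical value} in the direction $e$ by
\begin{equation}\label{critical}
\lambda_e:=\sup\Big\{\frac{p+q}{2}\cdot e\ :\ (q,p)\text{ is a chord of $G$ in the direction }e\Big\}.
\end{equation}

Part (ii) of the next lemma is the weak maximum principle for antisymmetric functions \cite[Proposition~3.1]{FJ15}. We include its pointwise proof, which follows \cite{CLL17}.

\begin{lemma}\label{lem:reflect}
Let $\lambda\ge\lambda_e$. For every $x\in H$:
\begin{enumerate}
\item[\rm(i)] if $x\in G$ then $x'\in G$, and if $x\in\Omega$ then $x'\in\Omega$;
\item[\rm(ii)] $u(x)\le u(x')$;
\item[\rm(iii)] $w(x)\le w(x')$.
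\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in G$ and let $(q,p)$ be the chord through $x$. By \eqref{critical},
\[
q\cdot e\le2\lambda-p\cdot e<2\lambda-x\cdot e=x'\cdot e<x\cdot e,
\]
so $x'\in(q,p)\subset G$. Now let $x\in\Omega$, and pick $g\in G$ with $|x-g|<R$. If $g\in H$, then $g'\in G$ and $|x'-g'|<R$. If $g\notin H$, then $|x'-g|\le|x-g|<R$. In both cases $x'\in\Omega$.

(ii) The function $v(y):=u(y')-u(y)$ is continuous, has compact support and vanishes on $\partial H$. If the claim fails, $v$ attains a negative minimum over $\overline H$ at some $z\in H$. Then $u(z)>0$, so $z\in\Omega$, and $z'\in\Omega$ by (i). Hence $(-\Delta)^sv(z)=1-1=0$. On the other hand, $v(y')=-v(y)$ and \eqref{closer} give
\[
\frac{(-\Delta)^sv(z)}{c_{n,s}}
=P.V.\int_H\big(v(z)-v(y)\big)\Big(\frac1{|z-y|^{n+2s}}-\frac1{|z-y'|^{n+2s}}\Big)dy
+\int_H\frac{2v(z)\,dy}{|z-y'|^{n+2s}}<0,
\]
a contradiction.

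(iii) We split the integral \eqref{w} along $\partial H$ and reflect the part outside $H$. This gives
\[
w(x')-w(x)=\int_H\big(F(|x-y|)-F(|x-y'|)\big)\big(u(y')-u(y)\big)\,dy .
\]
The first factor is nonnegative by \eqref{closer} and the monotonicity of $F$, and the second by (ii).
\end{proof}

\section{The estimate in one direction}\label{sec:one}

We now compare the values of $w$ at the ends of a chord. The supremum in \eqref{critical} need not be attained, so we first translate the chord slightly.

\begin{lemma}\label{lem:one}
For every $e\in\mathbb S^{n-1}$ we have $2\kappa\lambda_e\le[u]_{\partial G}$.
\end{lemma}

\begin{proof}
Let $(q,p)$ be a chord in the direction $e$, and write $\frac{p+q}2\cdot e=\lambda_e-\varepsilon$ with $\varepsilon\ge0$. For $\lambda=\lambda_e$, the point $p+\varepsilon e$ lies in $H$ and its reflection is $q+\varepsilon e$. So $w(p+\varepsilon e)\le w(q+\varepsilon e)$ by Lemma~\ref{lem:reflect}(iii). The function
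\[
w(x)-w(x+\varepsilon e)=\int_{\R^n}F(|x-y|)\big(u(y)-u(y+\varepsilon e)\big)\,dy
\]
has Lipschitz constant at most $\omega(\varepsilon):=\mathrm{Lip}(F)\,\|u-u(\cdot+\varepsilon e)\|_{L^1(\R^n)}$. Therefore
\[
w(p)-w(q)\le\omega(\varepsilon)\,|p-q| .
\]
Since $p,q\in\partial G$ and $p-q=|p-q|\,e$, Lemma~\ref{lem:mean} gives
\begin{equation}\label{chord}
2\kappa(\lambda_e-\varepsilon)=\kappa\,\frac{|p|^2-|q|^2}{|p-q|}
=\frac{w(p)-w(q)}{|p-q|}+\frac{u(q)-u(p)}{|p-q|}
\le\omega(\varepsilon)+[u]_{\partial G}.
\end{equation}
By \eqref{critical} there is a sequence of chords along which $\varepsilon\to0$, and then $\omega(\varepsilon)\to0$.
\end{proof}

\section{Symmetry and stability results}\label{sec:proofs}

Set $\delta:=[u]_{\partial G}/\kappa$ and let $E$ be either $G$ or $\Omega$. Given $x\in E$ and $z\notin E$, choose
\[
e:=\frac{x-z}{|x-z|},\qquad\lambda:=\frac{x+z}2\cdot e .
\]
Then $x\in H$ and $x'=z$, so Lemma~\ref{lem:reflect}(i) forces $\lambda<\lambda_e$. By Lemma~\ref{lem:one},
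\[
|x|^2-|z|^2=2\lambda\,|x-z|\le\delta\,|x-z|\le\delta\,(|x|+|z|),
\]
that is, $|x|\le|z|+\delta$. As $E$ is open, we conclude that
\begin{equation}\label{annulus}
B_{r}\subset E\subset B_{r+\delta},\qquad\text{where } r:=\min_{z\notin E}|z| \text{ and } B_0:=\varnothing .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
If \eqref{over} holds, then $\delta=0$, and \eqref{annulus} with $E=G$ shows that $G$ is a ball. Conversely, if $G=B_r(x_0)$, then $\Omega=B_{r+R}(x_0)$ and $\psi_{r+R}(\cdot-x_0)$ satisfies \eqref{torsion} and \eqref{over}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use \eqref{annulus} with $E=\Omega$, and the trivial bound $\rho(\Omega)\le D$. If $r>0$, then $0\in\Omega$ and $\rho(\Omega)\le\delta$. If $r=0$, then $\rho(\Omega)\le D\le2\delta$. In both cases $\rho(\Omega)\le2[u]_{\partial G}/\kappa$. By \eqref{mass} and \eqref{kappa}, this gives \eqref{linear} with
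\begin{equation}\label{constant}
C_{n,s}:=\frac{2^{n+2s+2}\,(n+2s+2)}{n(n+2)\,a_{n,s}\,\gamma_{n,s}\,|B_1|}.
\end{equation}
Finally, $\rho(\Omega)^{s+2}\le D^{s+1}\rho(\Omega)\le C_*D^{s+1}[u]_{\partial G}$, which is \eqref{holder}.
\end{proof}

\section{On the power of the diameter in Theorem \ref{thm2}}\label{sec:diam}

Two distant balls are used in \cite[Section~7]{CDPPV} to show that the constant in \eqref{holder} must depend on $D$. The same configuration shows that the power $n+2s+2$ in \eqref{linear} cannot be lowered.

For large $L$, let $G:=B_{1/2}(Le_1)\cup B_{1/2}(-Le_1)$ and $R:=1/2$. Then $\Omega$ consists of two unit balls, $D=2L+2$ and $\rho(\Omega)\ge L$. The weak solution $u$ of \eqref{torsion} is continuous in $\R^n$ by \cite{RS14}, and even by uniqueness. By \eqref{ball} and \eqref{poisson}, for $x\in B_1$,
\[
u(Le_1+x)=(1-|x|^2)^s\big(\gamma_{n,s}+I(x)\big),\qquad
I(x):=a_{n,s}\int_{B_1(-2Le_1)}\frac{u(Le_1+y)}{(|y|^2-1)^s\,|x-y|^n}\,dy .
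\]
With $C$ denoting constants that depend only on $n$ and $s$, we have
\[
|I|+L\,|\nabla I|\le CL^{-n-2s}\|u\|_{L^\infty(\R^n)}\quad\text{in }B_1 .
\]
The bound on $I$ gives $\|u\|_{L^\infty(\R^n)}\le2\gamma_{n,s}$ for large $L$. The bound on $\nabla I$ then gives
\[
|u(x)-u(y)|\le CL^{-n-2s-1}|x-y|
\]
whenever $x$ and $y$ lie on the same one of the two spheres that form $\partial G$. If they lie on different spheres, we apply this to $x$ and $-y$, and obtain the same inequality because $u(y)=u(-y)$ and $|x+y|\le1\le|x-y|$. Hence $[u]_{\partial G}\le CL^{-n-2s-1}$, and
\[
\rho(\Omega)\ge C^{-1}D^{n+2s+2}\,[u]_{\partial G}.
\]

\section{A generalization of Theorems \ref{thm1} and \ref{thm2}}\label{sec:gen}

Let $G_i$ be the connected components of $G$ and, as in \cite[Section~8]{CDPPV}, set $[u]_*:=\sup_i\,[u]_{\partial G_i}$. The next statement contains Theorems~8.1 and~8.2 of that paper. The sets $G_i+B_R$ may overlap, and there may be infinitely many of them.

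\begin{theorem}
Theorem \ref{thm2} holds with $[u]_*$ in place of $[u]_{\partial G}$. Moreover, if a solution of \eqref{torsion} is constant on each $\partial G_i$, then $G$ is a ball.
\end{theorem}

\begin{proof}
The definition of $[u]_{\partial G}$ was used only in \eqref{chord}, at the two ends of a chord. A chord is connected, so it lies in a single $G_i$ and its ends belong to $\partial G_i$. Thus Lemma~\ref{lem:one} holds with $[u]_*$, and Section~\ref{sec:proofs} applies with $\delta:=[u]_*/\kappa$.
\end{proof}

\end{document}
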